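\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Exit sets of the vector-valued GFF]{A short proof that exit sets of the planar vector-valued GFF are degenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

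\begin{document}

\begin{abstract}
Explore a planar Gaussian free field with $N\geq2$ components from the boundary of a box of size $n$, moving through vertices where its norm is at most $R$ and allowing jumps of length $k$. Aru, Garban and Sep\'ulveda showed that with high probability the exploration does not reach the bulk, provided that $(R+\log k)^6=o(\log n)$.

We give a short proof, which also lowers the exponent from $6$ to $4$. One application of Holley's inequality bounds the field on the explored set. An integration by parts along rotations then gives a closed inequality for a single average of the field, and this inequality forces the explored set to be small.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Exit sets of the Gaussian free field.}
Let $\Lambda_n=[-n,n]^2\cap\Z^2$, let $\p\Lambda_n$ be its set of vertices with a neighbour outside, and let $d$ be the graph distance. The $N$-component Gaussian free field (GFF) is the random function $\phi:\Lambda_n\to\R^N$ which vanishes on $\p\Lambda_n$ and has density proportional to
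\[
\exp\Big(-\frac12\sum_{u\sim v}\|\phi(u)-\phi(v)\|^2\Big),
\]
the sum being over unoriented edges. Fix $R>0$ and an integer $k\geq1$. Let $L\supset\p\Lambda_n$ be the set of endpoints of all chains $x_0,\dots,x_j$, $j\geq 0$, such that $x_0\in\p\Lambda_n$, consecutive vertices are at distance at most $k$, and $\|\phi(x_i)\|\leq R$ for every $i$. The \emph{exit set} consists of all the vertices one has to inspect in order to find $L$:
\[
A_{R,k}:=\{x\in\Lambda_n:\ d(x,L)\leq k\}.
\]

For $N=1$, exit sets are discrete analogues of the two-valued sets of \cite{ASW}, and the field does have long paths of small absolute value. Gao, Nolin and Qian \cite{GNQ} found macroscopic crossings at height $C\sqrt{\log\log n}$, and Fang and Xu \cite{FX} recently obtained bulk crossings at bounded height.

For $N\geq2$, Aru, Garban and Sep\'ulveda \cite[Theorem 1.1]{AGS} discovered that exit sets are degenerate. This is the input for their results on level-set percolation of $\|\phi\|$ and on the random environments arising from the classical Heisenberg model.

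\subsection*{The earlier proof.}
The only proof we know of is the one in \cite{AGS}. It stops the exploration halfway to the origin and shows that the harmonic extension of the revealed values is small at the origin. There are three stages.
\begin{enumerate}
\item The field is bounded on the exit set. This uses several applications of a conditional FKG inequality, an enlargement of the domain and a Cameron--Martin shift.
\item Given the norms, the angles form an $XY$ model. A relative entropy argument of Mermin--Wagner type shows that its two-point function decays.
\item The two-point bounds are summed against harmonic measure. Nearby pairs are treated separately, by a Beurling-type estimate.
\end{enumerate}

\subsection*{Main result.}
We prove the theorem of \cite{AGS} in the following stronger form.

\begin{theorem}\label{th.main}
There is an absolute constant $C$ such that for all $N\geq2$, $n\geq2$, $R>0$, $k\geq1$ and $\eps\in(0,1]$,
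\[
\P\big[A_{R,k}\cap\Lambda_{(1-\eps)n}\neq\emptyset\big]\leq\frac{C}{\eps^{5}}\,\frac{(R+\log(k+1))^4}{\log n}.
\]
In particular, the probability tends to $0$ for fixed $R$ and $k$, and more generally whenever $(R(n)+\log k(n))^4=o(\log n)$.
\end{theorem}

\begin{remark}
The last condition is implied by the condition $(R(n)+\log k(n))^6=o(\log n)$ of \cite[Theorem 1.1]{AGS}. In the arXiv version of that paper, whose numbering we follow, the restatement in Section 3 is printed with exponent $2$, but it is deduced from an estimate with exponent $6$ (Proposition 3.2 there). We make no claim about the exponent $2$.
\end{remark}

\begin{remark}
We keep from \cite{AGS} the plan of using rotation symmetry to make a harmonic average small. The simplification is that no decay of correlations has to be proved. We differentiate the average itself along a rotation and obtain an inequality with its $L^2$ norm on both sides, namely \eqref{e.closed}. This replaces stages (2) and (3). Stage (1) becomes a single comparison between two fields on the same graph. Finally, we average against a smooth weight, so that the exploration need not be stopped and no estimate on harmonic measure is needed beyond the maximum principle.
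\end{remark}

\begin{remark}
The individual tools are classical. The integration by parts is Mermin's form of Bogoliubov's inequality \cite{Mer}, which underlies the original Mermin--Wagner argument \cite{MW}. Bounds on a conditioned GFF next to an explored set go back to \cite[Lemma 3.1]{SS}. Our logarithmic barrier is that of \cite[Lemma 3.5]{AGS}, which was inspired by \cite{BDZ}. Measuring an explored set by the variance of a conditional expectation is standard; see \cite{ASW,LW,DW} and \cite[Proposition 2.8]{AGS}. No result of \cite{AGS} is used below.
\end{remark}

\section{Setup and preliminaries}

\subsection{Notation and first observations.}
Dropping components of $\phi$ decreases its norm and hence enlarges the exit set. We therefore take $N=2$ and view $\phi$ as complex-valued. We write $A=A_{R,k}$. The letters $c,C$ denote positive absolute constants. Set
\[
\Delta f(u)=\sum_{v\sim u}(f(v)-f(u)),\qquad \En(f)=\sum_{u\sim v\text{ in }\Lambda_n}|f(u)-f(v)|^2,
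\]
and let $\En(f,h)$ be the associated form, linear in $f$, for real $h$.

We need two properties of the exploration. First, every vertex of $A$ is joined to $\p\Lambda_n$ by a nearest-neighbour path in $A$: fill in the jumps of a chain with geodesics. Second, if $L_0$ is a possible value of $L$ and $A_0$ is the corresponding value of $A$, then
\begin{equation}\label{e.event}
\{L=L_0\}=\{|\phi|\leq R\text{ on }L_0,\ \ |\phi|>R\text{ on }A_0\setminus L_0\},
\end{equation}
because a chain can leave $L_0$ only through $A_0\setminus L_0$. This event depends only on the moduli of $\phi$ on $A_0$.

\subsection{Green's functions and the Markov property.}
Let $G_B(u,v)$ be one quarter of the expected number of visits to $v$ by simple random walk started at $u$ and killed on the set $B$. This is the covariance of the real GFF vanishing on $B$. We use the following facts from \cite[Sections 4.4 and 4.6]{LL}. The potential kernel $a:\Z^2\to[0,\infty)$ is harmonic off $0$ and satisfies
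\begin{equation}\label{e.a}
c\log(1+|v|)\leq a(v)\leq C\log(1+|v|),\qquad G_B(v,v)\leq2a(v-y)\ \text{ if }y\in B.
\end{equation}
The function $\Gamma:=G_{\p\Lambda_{2n}}(0,\cdot)\geq0$ satisfies $-\Delta\Gamma=\1_{\{0\}}$ in the interior of $\Lambda_{2n}$, and
\begin{equation}\label{e.Gamma}
g:=\Gamma(0)=\sum_{u\sim v}(\Gamma(u)-\Gamma(v))^2\geq c\log n,\qquad\sum_v\Gamma(v)\leq2n^2.
\end{equation}
The last sum is one quarter of the expected time needed to reach $\p\Lambda_{2n}$.

For $\p\Lambda_n\subset B\subset\Lambda_n$, let $f_B$ be the function equal to $f$ on $B$ and harmonic on $\Lambda_n\setminus B$. It is $\En$-orthogonal to every function vanishing on $B$. This gives the Markov property (see e.g.\ \cite{WP}): $\phi-\phi_B$ is a GFF vanishing on $B$ and independent of $\phi|_B$, and $\phi|_B$ has density proportional to $e^{-\En(\phi_B)/2}$. Moreover, there are conductances $c_{st}\geq0$, depending on $B$, such that
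\begin{equation}\label{e.trace}
\En(f_B)=\sum_{\{s,t\}\subset B}c_{st}\,|f(s)-f(t)|^2\leq\En(f)\qquad\text{for all }f:\Lambda_n\to\C.
\end{equation}
To see this, minimize $\En$ over the values outside $B$ one vertex at a time, using the star-mesh identity $\min_z\sum_jc_j|z-z_j|^2=(\sum_jc_j)^{-1}\sum_{j<l}c_jc_l|z_j-z_l|^2$.

\subsection{Holley's inequality.}
We use Preston's version for continuous spins.

\begin{theorem}[\cite{Hol,Pre}]\label{th.Holley}
Let $V$ be a finite set and let $p,q$ be probability densities on $\R^V$ such that $p(f\wedge f')\,q(f\vee f')\geq p(f)\,q(f')$ for all $f,f'$. Then $\int\Phi\,p\leq\int\Phi\,q$ for every measurable increasing $\Phi\geq0$.
\end{theorem}

\subsection{A deep exit set produces a large harmonic average.}
Define on $\Lambda_n$
\[
h(z)=\cos\frac{\pi z_1}{2n}\,\cos\frac{\pi z_2}{2n},\qquad\mu=4\Big(1-\cos\frac{\pi}{2n}\Big)h.
\]
Then $h$ vanishes on $\p\Lambda_n$ and $-\Delta h=\mu$ in the interior. Also
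\begin{equation}\label{e.mu}
0\leq\mu\leq5/n^2,\qquad\sum_z\mu(z)\leq20.
\end{equation}
The whole proof concerns the average
\[
M:=\En(\phi_A,h)=\sum_z\mu(z)\,\phi_A(z).
\]

\begin{proposition}\label{pr.lower}
For $\eps\in(0,1]$ we have $\E|M|^2\geq\frac{\eps^5}{32}\,\P[A\cap\Lambda_{(1-\eps)n}\neq\emptyset]$.
\end{proposition}

\begin{proof}
By \eqref{e.event}, the Markov property applies on each event $\{L=L_0\}$. Hence, given $L$ and $\phi|_A$, the variable $\En(\phi,h)-M=\En(\phi-\phi_A,h-h_A)$ is centred, with second absolute moment $2\En(h-h_A)=2\En(h)-2\En(h_A)$. Since $\E|\En(\phi,h)|^2=2\En(h)$, we get
\[
\E|M|^2=2\,\E[\En(h_A)].
\]

Suppose that $z\in A\cap\Lambda_{(1-\eps)n}$. Follow a nearest-neighbour path in $A$ from $z$ towards $\p\Lambda_n$ until it is at $\ell^\infty$-distance $\lfloor\eps n/2\rfloor$ from $z$. This piece meets at least $\eps n/2$ rows or at least $\eps n/2$ columns. It stays in $\Lambda_{(1-\eps/2)n}$, so along it $h_A=h\geq\sin^2(\pi\eps/4)\geq\eps^2/4$. In each of those rows or columns, $h_A$ thus drops from at least $\eps^2/4$ to $0$ in at most $2n$ steps. By Cauchy--Schwarz,
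\[
\En(h_A)\geq\frac{\eps n}{2}\cdot\frac{(\eps^2/4)^2}{2n}=\frac{\eps^5}{64}.\qedhere
\]
\end{proof}

\section{Exit sets do not reach the bulk}

Throughout this section we condition on an arbitrary possible value of $L$, so that $L$ and $A$ are deterministic. We write $\langle\cdot\rangle$ for the conditional expectation and $\|F\|_r=\langle|F|^r\rangle^{1/r}$. The argument has three steps.
\begin{itemize}
\item In Subsection \ref{ss.moment} we bound the fourth moment of $\phi$ on $A$.
\item In Subsection \ref{ss.ibp} we integrate by parts along a position-dependent rotation. This is where a continuous symmetry is needed.
\item In Subsection \ref{ss.end} we apply the resulting inequality to $M$.
\end{itemize}
The outcome is the following bound.

\begin{proposition}\label{pr.upper}
Whatever the value of $L$, we have $\langle|M|^2\rangle\leq C(R+\log(k+1))^4/\log n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th.main}]
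Average Proposition \ref{pr.upper} over $L$ and apply Proposition \ref{pr.lower}.
\end{proof}

\subsection{The field stays small on the exit set.}\label{ss.moment}

\begin{lemma}\label{l.moment}
We have $m:=\max_{x\in A}\|\phi(x)\|_4\leq C(R+\log(k+1))$.
\end{lemma}

\begin{proof}
On $L$ we have $|\phi|\leq R$. So let $x\in A\setminus L$, choose $y\in L$ with $d(x,y)\leq k$, and put $V=\Lambda_n\setminus L$.

Condition further on $\Im\phi$ and on $\phi|_L$. By \eqref{e.event}, the field $f=\Re\phi$ is then frozen on $L$ at values at most $R$, and on $V$ it has density
\[
p(f)\propto e^{-\En(f)/2}\prod_{v\in V}\1_{f(v)\in I_v},
\]
where each set $I_v\subset\R$ contains $(R,\infty)$.

We compare $f$ with
\[
\xi:=R+\kappa\,a(\cdot-y)+\psi,
\]
where $\psi$ is a real GFF vanishing on $L$ and $\kappa>0$ is a constant. By \eqref{e.a} and the Gaussian tail bound, we can fix an absolute $\kappa$ so large that
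\[
\P[\xi(v)\leq R\text{ for some }v\in V]\leq\sum_{v\in\Z^2\setminus\{y\}}e^{-\kappa^2a(v-y)/4}\leq\frac12.
\]
The field $\xi$ is frozen on $L$ at values at least $R$. As $a(\cdot-y)$ is harmonic on $V$, the law of $\xi$ conditioned to exceed $R$ on $V$ has density
\[
q(\xi)\propto e^{-\En(\xi)/2}\prod_{v\in V}\1_{\xi(v)>R}.
\]

Suppose that $p(f)q(\xi)>0$. On $L$ we have $f\wedge\xi=f$ and $f\vee\xi=\xi$. At $v\in V$ we have $(f\wedge\xi)(v)\in I_v$, since both $f(v)$ and $\xi(v)$ lie in $I_v$, and $(f\vee\xi)(v)>R$. Finally, $\En(f\wedge\xi)+\En(f\vee\xi)\leq\En(f)+\En(\xi)$, as one checks edge by edge. So Theorem \ref{th.Holley} applies. Averaging over the extra conditioning and using \eqref{e.a} again, we obtain
\[
\big\langle(\Re\phi(x))_+^4\big\rangle\leq\E\big[\xi(x)^4\,\big|\,\xi>R\text{ on }V\big]\leq2\,\E[\xi(x)^4]\leq C(R+\log(k+1))^4.
\]
The conditional law is invariant under $\phi\mapsto i\phi$, so the same bound holds for the positive parts of $-\Re\phi(x)$ and $\pm\Im\phi(x)$.
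\end{proof}

\subsection{Integration by parts along rotations.}\label{ss.ibp}
Fix $S:\Lambda_n\to\R$. For a polynomial $F$ in the real and imaginary parts of $\phi|_A$, let
\[
DF(\phi):=\frac{d}{d\theta}\Big|_{\theta=0}F(e^{i\theta S}\phi).
\]
Thus $D$ obeys the Leibniz rule, $D\phi(x)=iS(x)\phi(x)$ and $D|\phi(x)|^2=0$.

\begin{lemma}\label{l.ibp}
For every $x\in A$ and every polynomial $F$,
\[
\big|\big\langle D(\phi(x)F)\big\rangle\big|\leq m^2\sqrt{\En(S)}\;\|F\|_2.
\]
\end{lemma}

\begin{proof}
By \eqref{e.trace}, the conditional density of $\phi|_A$ is proportional to $e^{-H}$ times the indicator of the event \eqref{e.event}, where
\[
H=\frac12\sum_{\{s,t\}\subset A}c_{st}\,|\phi(s)-\phi(t)|^2.
\]
The map $\phi\mapsto e^{i\theta S}\phi$ preserves both that event and Lebesgue measure on $\C^{A\setminus\p\Lambda_n}$. Hence, for any polynomial $P$, the integral of $(Pe^{-H})(e^{i\theta S}\phi)$ over the event does not depend on $\theta$. Since $H$ is positive definite, we may differentiate under the integral sign, which gives
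\begin{equation}\label{e.ward}
\langle DP\rangle=\langle P\,DH\rangle.
\end{equation}
Take first $P=|\phi(x)|^2DH$. Then
\begin{align*}
\|\phi(x)DH\|_2^2&=\big\langle|\phi(x)|^2D^2H\big\rangle\\
&=\sum_{\{s,t\}\subset A}c_{st}\,(S(s)-S(t))^2\,\big\langle|\phi(x)|^2\Re\big(\phi(s)\overline{\phi(t)}\big)\big\rangle\leq m^4\En(S),
\end{align*}
by H\"older's inequality and \eqref{e.trace}. Now take $P=\phi(x)F$ in \eqref{e.ward} and apply Cauchy--Schwarz.
\end{proof}

\subsection{The harmonic average is small.}\label{ss.end}

\begin{proof}[Proof of Proposition \ref{pr.upper}]
Let $\nu$ be the measure on $A$ obtained by starting a random walk from $\mu$ and stopping it at its first visit to $A$. Then $\sum_y\nu(y)f(y)=\sum_z\mu(z)f_A(z)$ for every $f$. In particular, $\nu$ has mass at most $20$ and
\[
M=\sum_{y\in A}\nu(y)\phi(y).
\]

Fix $x\in A$ and take $S=\Gamma(\cdot-x)\geq 0$. By \eqref{e.Gamma}, $S(x)=g$ and $\En(S)\leq g$. The function $S$ is superharmonic in the interior of $\Lambda_n$, so $S_A\leq S$ by the maximum principle. With \eqref{e.Gamma} and \eqref{e.mu}, this gives
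\begin{equation}\label{e.sweep}
\sum_y\nu(y)S(y)\leq\sum_z\mu(z)S(z)\leq10.
\end{equation}
So the rotation turns $\phi(x)$ at speed $g$, while it hardly moves $M$. More precisely,
\[
D\big(\phi(x)\overline M\big)=ig\,\phi(x)\overline M-i\sum_y\nu(y)S(y)\,\phi(x)\overline{\phi(y)}.
\]
By \eqref{e.sweep}, the expectation of the last sum has modulus at most $10m^2$. Lemma \ref{l.ibp} with $F=\overline M$ therefore yields
\[
g\,\big|\big\langle\phi(x)\overline M\big\rangle\big|\leq10m^2+m^2\sqrt g\,\|M\|_2.
\]
Multiply by $\nu(x)/g$ and sum over $x\in A$ to obtain
\begin{equation}\label{e.closed}
\|M\|_2^2\leq\frac{200\,m^2}{g}+\frac{20\,m^2}{\sqrt g}\,\|M\|_2.
\end{equation}
The last term is at most $\frac12\|M\|_2^2+200\,m^4/g$, so
\[
\|M\|_2^2\leq\frac{400\,(m^2+m^4)}{g}.
\]
We conclude using Lemma \ref{l.moment} and the bounds $g\geq c\log n$ and $R+\log(k+1)\geq\log2$.
\end{proof}

\end{document}
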